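\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,microtype}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Zq}{\mathbb Z_q}
\newcommand{\Cay}{\operatorname{Cay}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\F}{\mathcal F}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\title[Hamiltonian paths from circle rotations]{Arc-disjoint Hamiltonian paths in Cayley digraphs from circle rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Let $G=\langle a,b\rangle$ be a finite group in which $H=\langle ba^{-1}\rangle$ is normal, with $a,b$ distinct and different from the identity. Park proved that its Cayley digraph has two arc-disjoint Hamiltonian paths, determined which choices of generators on the cosets of $H$ can be completed to such a pair, and computed all distances between the Hamiltonian cut spectra of the digraphs $\Cay(\Z_q;\{D,D+1\})$. We give a short, elementary proof of these three theorems. The required paths are written down by ranking the fractional parts of the first $q$ multiples of an irrational number. Two spectra are then compared by counting mediants inside a single shortest gap. The proof uses neither the topology of the torus nor the Curran--Witte classification of Hamiltonian paths.
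\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
In a two-generator Cayley digraph, two arc-disjoint Hamiltonian paths must leave almost every vertex by different generators, so one path nearly determines the other. Darijani, Miraftab, and Witte Morris~\cite{DMM} conjectured that such a pair nevertheless exists whenever the group is finite and abelian. Park proved the conjecture in~\cite{ParkA} and obtained the three theorems below in~\cite{ParkB}. Our contribution is a simpler proof of them.

Let $G=\langle a,b\rangle$ be a finite group, with $a\ne b$ and $a,b\ne1$. The digraph $\Cay(G;\{a,b\})$ has arcs $x\to xa$ and $x\to xb$ for $x\in G$. Set
\[
 \eta=ba^{-1},\qquad H=\langle\eta\rangle,\qquad q=|H|,\qquad g=[G:H].
\]

\begin{theorem}\label{thm:existence}
If $H$ is normal in $G$, then $\Cay(G;\{a,b\})$ contains two arc-disjoint Hamiltonian paths.
\end{theorem}

We assume throughout that $H$ is normal. Its cosets are then $H,Ha,\dots,Ha^{g-1}$. Define $r,t\in\Zq$ by $a\eta a^{-1}=\eta^r$ and $a^g=\eta^t$. Since $a^g$ commutes with both $\eta$ and $a$,
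\begin{equation}\label{eq:relations}
 r^g=1,\qquad rt=t.
\end{equation}
A set $E\subseteq\{1,\dots,g-1\}$ prescribes two paths outside $H$. For $1\le j<g$, the first path must leave each vertex of $Ha^j$ by $b$ if $j\in E$ and by $a$ if $j\notin E$; the second must use the other generator. We say that $E$ \emph{extends} if two arc-disjoint Hamiltonian paths, both ending in $H$, obey these rules. In $\Zq$, put
\[
 B=2t+\sum_{j=0}^{g-1}r^j,\qquad u_E=t+\sum_{j\in E}r^j,
\]
and write $c=(q-1)/2$ when $q$ is odd. The set of \emph{exceptional residues} is $\F(q,B)=F_-\cup F_+\cup F_c$, where
\begin{align*}
 F_-&=\{0,B-1\}&&\text{if }\gcd(q,B-1)>2,\\
 F_+&=\{-1,B\}&&\text{if }\gcd(q,B+1)>2,\\
 F_c&=\{c,B+c\}&&\text{if $q$ is odd, }\gcd(q,2B-1)>1,\text{ and }\gcd(q,2B+1)>1,
\end{align*}
and each of the three sets is empty when its condition fails.

\begin{theorem}[Extension criterion]\label{thm:extension}
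Let $g\ge2$. A set $E$ extends if and only if $u_E\notin\F(q,B)$. The set $\F(q,B)$ has at most four elements if $q$ is even and at most six if $q$ is odd.

Let $g\ge3$, let $i,j\in\{1,\dots,g-1\}$ be distinct, and let $E_0\subseteq\{1,\dots,g-1\}\setminus\{i,j\}$. Then at least one of $E_0$, $E_0\cup\{i\}$, and $E_0\cup\{i,j\}$ extends. With only one free coset the corresponding statement is false.
\end{theorem}

The criterion reduces to a question about the circulant digraphs
\[
 \Gamma_D=\Cay(\Zq;\{D,D+1\}),\qquad D\in\Zq,
\]
in which loops are allowed. We call $z\to z+D$ the \emph{short} arc and $z\to z+D+1$ the \emph{long} arc at $z$. For $1\le s\le q$, let $R_{D,s}$ consist of the short arcs at $1,\dots,s-1$ and the long arcs at $s,\dots,q-1$. The \emph{cut spectrum} $Z_q(D)$ is the set of integers $s$ for which $R_{D,s}$ is a Hamiltonian path. For $S,T\subseteq\Z$, let $\dist(S,T)$ be the minimum of $|x-y|$ over $x\in S$ and $y\in T$.

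\begin{theorem}[Distance formula]\label{thm:spectra}
Let $q\ge2$ and $A,C,D\in\Zq$.
\begin{enumerate}
\item[(i)] Suppose that $A,C\notin\{0,-1\}$, and that $A,C\ne c$ if $q$ is odd. Then $\dist(Z_q(A),Z_q(C))$ equals $1$ if $q$ is even and $A\not\equiv C\pmod2$, and equals $0$ otherwise.
\item[(ii)] If $q$ is odd, then $\dist(Z_q(c),Z_q(D))=\min\{\gcd(q,D),\gcd(q,D+1)\}-1$.
\item[(iii)] $\dist(Z_q(0),Z_q(D))=\gcd(q,D+1)-1$ and $\dist(Z_q(-1),Z_q(D))=\gcd(q,D)-1$.
\end{enumerate}
\end{theorem}

\subsection*{The rotation argument}
The difficulty lies in part~(i). In~\cite{ParkB}, the cycle structure of every $R_{D,s}$ is first determined by intersection numbers on a torus and a count of lattice points. Two spectra are then compared through a quadratic sector inequality and a length inequality, with separate arguments for five and for four alternating runs.

Part~(i), however, only asks for enough Hamiltonian paths, and these can be written down. If $\alpha$ is irrational and $\fl{q\alpha}=D$, the ranks of the fractional parts of $0,\alpha,\dots,(q-1)\alpha$ form a Hamiltonian path of $\Gamma_D$. Its number of long arcs is a step function of $\alpha$ that jumps at the fractions with denominator less than $q$. Mediants of these fractions keep large gaps in its range apart. If two such ranges are at distance at least two, we take the shortest gap of either that meets the other. It must contain the other range entirely, and its fraction must then be $1/2$. The whole argument consists of Lemmas~\ref{lem:rotation}--\ref{lem:mediants} and Proposition~\ref{prop:gap}.

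The passage to Theorem~\ref{thm:extension} also becomes shorter. A count of arcs replaces the case analysis in the terminal coset, and the statement about free cosets needs no separate check of small moduli.

\subsection*{Relation to earlier work}
The closest work is~\cite{ParkB}, whose formulation and notation we keep. From it we also take the parity argument, the divisor estimate at the end of Proposition~\ref{prop:gap}, the evaluation of $\F(q,B)$, the treatment of $g\le2$, and the residues in the sharpness example. The use of positive combinations of two lattice vectors is the sector filling of~\cite{ParkA,ParkB}, and the first case of Lemma~\ref{lem:mediants} is an instance of it. A sharper estimate at the boundary was already used in~\cite{ParkA} to compare a spectrum with its own reflection. Our boundary estimate, the second case of Lemma~\ref{lem:mediants}, is what makes the length inequality unnecessary.

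Arc forcing is due to Rankin~\cite{Rankin} and Housman~\cite{Housman}. Proposition~\ref{prop:reduction} adapts the counting criterion of~\cite[Proposition~4.3]{DMM} to prescribed cosets. Curran and Witte~\cite{CW} described the cut spectra by primitive lattice points, and Section~\ref{sec:rotation} recovers the existence half of their description for $\Gamma_D$.

The rank sequences used here are the inverses of the permutations studied by S\'os~\cite{Sos} and Sur\'anyi~\cite{Suranyi}, whose relation to Farey fractions is classical; see~\cite{BKPT}. Congruences for their successive differences appear in work of Nagata and Takei~\cite{NT}, and the counting function~\eqref{eq:f} was considered by O'Bryant~\cite{OBryant}. The choice of a shortest gap is modelled on the proof of Newhouse's gap lemma~\cite{Newhouse}. No result from these sources is assumed in the proofs.

Section~\ref{sec:reduction} reduces extension to a distance between spectra. Section~\ref{sec:rotation} constructs the paths, and Section~\ref{sec:separated} proves Theorem~\ref{thm:spectra}. Section~\ref{sec:residues} deduces the other two theorems, and Section~\ref{sec:examples} gives examples.

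\section{Reduction to the terminal coset}\label{sec:reduction}
It is convenient to count long arcs. Let
\[
 Y(D)=\{d:\Gamma_D\text{ has a Hamiltonian path with exactly $d$ long arcs}\}\subseteq\{0,\dots,q-1\}.
\]
Negation maps $\Gamma_D$ onto $\Gamma_{-1-D}$ and exchanges short and long arcs. Hence
\begin{equation}\label{eq:reflection}
 Y(-1-D)=q-1-Y(D).
\end{equation}

\begin{lemma}[Arc forcing]\label{lem:forcing}
A Hamiltonian path of $\Gamma_D$ that ends at $e$ and has $d$ long arcs uses the short arcs at $e+1,\dots,e+q-1-d$ and the long arcs at $e-d,\dots,e-1$. In particular, $Y(D)=q-Z_q(D)$.
\end{lemma}
\begin{proof}
The long arc at $z$ and the short arc at $z+1$ have the same head, so the path does not use both. In the list $e+1,\dots,e+q-1$, the tails of the short arcs therefore precede those of the long arcs. Thus the path is a translate of $R_{D,q-d}$.
\end{proof}

The sets $Y(D)$ consequently have the same mutual distances as the cut spectra, and we work with them from now on.

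\begin{proposition}[Counting criterion]\label{prop:reduction}
Let $g\ge1$. A set $E$ extends if and only if
\[
 \dist(Y(u_E),Y(u_E-B))\le1.
\]
\end{proposition}
\begin{proof}
Write $u=u_E$. We have $\eta^za^j\cdot a=\eta^za^{j+1}$ and $\eta^za^j\cdot b=\eta^{z+r^j}a^{j+1}$. The arcs prescribed for the first path therefore partition $G$ into $q$ directed segments, and the segment starting at $\eta^za$ ends at $\eta^{z+u}$. (For $g=1$ the segments are single vertices.) Contract each segment to its last vertex. The arcs from $\eta^z$ to $\eta^za$ and to $\eta^zb=\eta^{z+1}a$ become the short and long arcs of $\Gamma_u$ at $z$. So the candidates for the first path correspond to the Hamiltonian paths $P$ of $\Gamma_u$. Likewise, the candidates for the second correspond to the Hamiltonian paths $P'$ of $\Gamma_{u'}$, where $u'=B-1-u$. The two candidates are arc-disjoint exactly when $P$ and $P'$ never leave the same vertex by arcs of the same kind.

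Let $P$ and $P'$ have $d$ and $d'$ long arcs. Disjointness requires $d+d'\le q$ for the long arcs and $(q-1-d)+(q-1-d')\le q$ for the short arcs, that is,
\begin{equation}\label{eq:count}
 |d+d'-(q-1)|\le1.
\end{equation}
Conversely, assume~\eqref{eq:count}. Translate $P$ to end at $0$ and $P'$ to end at $e=\max\{d',q-1-d\}$. Then $d'\le e\le q-d$ and $q-1-d\le e\le d'+1$. By Lemma~\ref{lem:forcing}, the long arcs of $P'$ have tails in $[0,q-1-d]$ and its short arcs have tails in $[q-d,q]$. The long arcs of $P$ have tails in $[q-d,q-1]$ and its short arcs have tails in $[1,q-1-d]$. Hence the two candidates are arc-disjoint.

Finally, by~\eqref{eq:reflection}, $d'\in Y(u')$ if and only if $q-1-d'\in Y(u-B)$.
\end{proof}

\section{Rotation paths and their gaps}\label{sec:rotation}
\subsection{Paths from ranks}
Represent $D$ by an integer with $0\le D<q$, and let $I_D$ be the open interval $(D/q,(D+1)/q)$. Write $\{x\}$ for the fractional part of a real number $x$. For irrational $\alpha\in I_D$, define
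\begin{equation}\label{eq:f}
 f(\alpha)=\#\bigl\{n:1\le n<q,\ \{n\alpha\}<\{q\alpha\}\bigr\},
\end{equation}
and let $W(D)$ be the set of these values.

\begin{lemma}[Rotation paths]\label{lem:rotation}
We have $W(D)\subseteq Y(D)$, and
\begin{equation}\label{eq:floor-sum}
 f(\alpha)=\sum_{n=1}^{q-1}\bigl(2\fl{n\alpha}+1-D\bigr).
\end{equation}
\end{lemma}
\begin{proof}
Put $\rho(x)=\sum_{l=0}^{q-1}\fl{x-l\alpha}$. Then $\rho(x+1)=\rho(x)+q$, and for $0\le x<1$ the difference $\rho(x)-\rho(0)$ counts the $l\in\{1,\dots,q-1\}$ with $\{l\alpha\}\le x$. Modulo $q$, the number $\rho(n\alpha)-\rho(0)$ is thus the rank of $\{n\alpha\}$ among the $q$ distinct numbers $0,\{\alpha\},\dots,\{(q-1)\alpha\}$. Hence the sequence
\[
 \rho(0),\ \rho(\alpha),\ \dots,\ \rho((q-1)\alpha)
\]
meets each residue modulo $q$ once. Its differences telescope: for $1\le n<q$,
\[
 \rho(n\alpha)-\rho((n-1)\alpha)=\fl{n\alpha}-\fl{n\alpha-q\alpha}
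 =\begin{cases}D+1,&\{n\alpha\}<\{q\alpha\},\\ D,&\text{otherwise},\end{cases}
\]
because $\fl{q\alpha}=D$. The sequence is therefore a Hamiltonian path of $\Gamma_D$ with $f(\alpha)$ long arcs. Summing the differences and using $-\fl{n\alpha-q\alpha}=\fl{(q-n)\alpha}+1$ gives~\eqref{eq:floor-sum}.
\end{proof}

\begin{lemma}[Endpoints and parity]\label{lem:endpoints}
Both $W(D)$ and $Y(D)$ have minimum $\gcd(q,D)-1$ and maximum $q-\gcd(q,D+1)$. Every $d\in Y(D)$ satisfies $d\equiv(q-1)(D+1)\pmod2$.
\end{lemma}
\begin{proof}
Short arcs stay within the $\gcd(q,D)$ cosets of $\langle D\rangle$, so a Hamiltonian path needs at least $\gcd(q,D)-1$ long arcs. In the same way it needs at least $\gcd(q,D+1)-1$ short arcs. To attain these bounds, take an irrational $\varepsilon$ with $0<\varepsilon<q^{-2}$. For $\alpha=D/q+\varepsilon$, the inequality in~\eqref{eq:f} holds exactly when $q\mid nD$, which gives $f(\alpha)=\gcd(q,D)-1$. For $\alpha=(D+1)/q-\varepsilon$, it fails exactly when $q\mid n(D+1)$, which gives $f(\alpha)=q-\gcd(q,D+1)$.

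For the parity, let $s=q-d$. The path $R_{D,s}$ runs from $D+s$ to $0$, so adding $0\mapsto D+s$ produces a $q$-cycle. This permutation is the $s$-cycle $(s-1,\dots,1,0)$ followed by the $(D+1)$st power of $z\mapsto z+1$. Comparing signs gives $q-1\equiv(s-1)+(q-1)(D+1)\pmod2$.
\end{proof}

\subsection{Gaps and mediants}
A \emph{gap} of $W(D)$ is a component of $\mathbb R\setminus W(D)$; two of the gaps are unbounded. The \emph{bridge} between two distinct gaps is the closed interval, possibly a single point, that separates them. A \emph{node} is a pair of integers $(m,n)$ with $1\le n<q$, and its \emph{slope} is $m/n$.

By~\eqref{eq:floor-sum}, as $\alpha$ increases through $I_D$, the function $f$ gains $2$ for each node whose slope is passed, and is otherwise constant. A reduced fraction with denominator $k$ is the slope of $\fl{(q-1)/k}$ nodes. The bounded gaps of $W(D)$ thus correspond, in order, to the reduced fractions in $I_D$ with denominator less than $q$. We assign the fractions $D/q$ and $(D+1)/q$ to the left and right unbounded gaps. The \emph{denominator} of a gap is the reduced denominator of its fraction. In these terms:
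\begin{enumerate}
\item[(G1)] A bounded gap with denominator $k$ has length $2\fl{(q-1)/k}$.
\item[(G2)] The unbounded gaps have denominators $q/\gcd(q,D)$ on the left and $q/\gcd(q,D+1)$ on the right.
\item[(G3)] The length of the bridge between two gaps is twice the number of nodes with slope strictly between their fractions.
\end{enumerate}

\begin{lemma}[Mediants]\label{lem:mediants}
Let $h\ge2$ be an integer, and let two distinct gaps of $W(D)$ have denominators $k$ and $l$. Suppose that $hk<q$, and that $hl<q$ or $3l\le q$. Then the bridge between them has length at least $2(h-1)$.
\end{lemma}
\begin{proof}
Let the two fractions be $m/k$ and $m'/l$, and put $U=(m,k)$ and $V=(m',l)$. The vectors $iU+jV$ with integers $i,j\ge1$ are distinct, and their slopes lie strictly between the two fractions. By (G3), it suffices to find $h-1$ nodes among them.

If $hl<q$, take $iU+(h-i)V$ for $1\le i<h$. If $3l\le q$, consider for each such $i$ the two vectors
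\[
 iU+V,\qquad (h-i)U+2V.
\]
Their second coordinates add up to $hk+3l<2q$, so at least one is a node. These $h-1$ pairs of vectors are disjoint.
\end{proof}

\section{Separated spectra}\label{sec:separated}
\subsection{The shortest occupied gap}
\begin{proposition}\label{prop:gap}
Let $A,C\in\{1,\dots,q-2\}$. If $\dist(W(A),W(C))\ge2$, then $q$ is odd and one of $A,C$ equals $c$.
\end{proposition}
\begin{proof}
Call a bounded gap of either set \emph{occupied} if it contains a point of the other set. By Lemma~\ref{lem:endpoints}, both minima are less than $q/2$ and both maxima are at least $q/2$. The larger minimum therefore lies in a bounded gap of the other set, so an occupied gap exists. Choose a shortest one. After exchanging $A$ and $C$ if necessary, it is a gap $(x,x+2h)$ of $W(A)$.

The points of $W(C)$ in this gap lie in $[x+2,x+2h-2]$. Hence $h\ge2$, the points $x$ and $x+2h$ belong to distinct gaps $J$ and $J'$ of $W(C)$, and
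\begin{equation}\label{eq:bridge}
 \text{the bridge between $J$ and $J'$ has length at most }2h-4.
\end{equation}
Consider either of $J,J'$, and let $k$ be its denominator.
\begin{itemize}
\item If it is bounded, it is occupied. Its length is then at least $2h$, and (G1) gives $hk<q$.
\item If it is unbounded, it contains a point of $[0,q-1]$ at distance at least $2$ from $W(C)$. By Lemma~\ref{lem:endpoints} the corresponding divisor, $\gcd(q,C)$ or $\gcd(q,C+1)$, is at least $3$, and (G2) gives $3k\le q$.
\end{itemize}
If at least one of $J,J'$ were bounded, Lemma~\ref{lem:mediants} would contradict~\eqref{eq:bridge}. So both are unbounded.

Now $m=\gcd(q,C)$ and $m'=\gcd(q,C+1)$ are both at least $3$, and the bridge is $[m-1,q-m']$. They are coprime divisors of $q$, so $mm'\le q$, and $(m-3)(m'-3)\ge0$ gives $m+m'\le q/3+3$. By~\eqref{eq:bridge},
\[
 2h-4\ge q+1-m-m'\ge\frac{2q}3-2.
\]
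Thus $h>q/3$, and by (G1) the gap $(x,x+2h)$ has denominator less than $3$. Its fraction lies in $I_A\subseteq(0,1)$, so it is $1/2$. This means that $A<q/2<A+1$, or $q=2A+1$.
\end{proof}

\subsection{Proof of the distance formula}
\begin{proof}[Proof of Theorem~\ref{thm:spectra}]
In case~(i), Proposition~\ref{prop:gap} and Lemma~\ref{lem:rotation} give $\dist(Y(A),Y(C))\le1$. By Lemma~\ref{lem:endpoints}, every difference between a point of $Y(A)$ and a point of $Y(C)$ is congruent to $(q-1)(A-C)$ modulo $2$. This determines the distance.

In $\Gamma_c$ the two steps are $c$ and $-c$, so a path cannot use arcs of both kinds. Together with Lemma~\ref{lem:endpoints}, this gives $Y(c)=\{0,q-1\}$. The same lemma gives $Y(0)=\{q-1\}$ and $Y(-1)=\{0\}$. It also shows that the distances from $0$ and from $q-1$ to $Y(D)$ are $\gcd(q,D)-1$ and $\gcd(q,D+1)-1$, respectively. Parts~(ii) and~(iii) follow.
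\end{proof}

\section{Exceptional residues and free cosets}\label{sec:residues}
\begin{proposition}\label{prop:exceptional}
For $u,B\in\Zq$, we have $\dist(Y(u),Y(u-B))\ge2$ if and only if $u\in\F(q,B)$.
\end{proposition}
\begin{proof}
By Theorem~\ref{thm:spectra}(i), the distance is at most one unless $u$ or $u-B$ is $0$, $-1$, or $c$. By part~(iii), it is $\gcd(q,B-1)-1$ for $u\in\{0,B-1\}$ and $\gcd(q,B+1)-1$ for $u\in\{-1,B\}$. For odd $q$ and $u\in\{c,B+c\}$, apply part~(ii) with $D=c\mp B$. Since $2D=\mp2B-1$ and $2(D+1)=\mp2B+1$, the distance is
\[
 \min\{\gcd(q,2B-1),\gcd(q,2B+1)\}-1.
\]
Both divisors are odd, so this is at least $2$ exactly when both exceed $1$.
\end{proof}

\begin{lemma}[Three residues]\label{lem:three}
Let $u,w,w'\in\Zq$ with $wB=w'B=B$. Then $u$, $u+w$, and $u+w+w'$ are not all in $\F(q,B)$.
\end{lemma}
\begin{proof}
Modulo any divisor $m$ of $q$ that is coprime to $B$, the three terms are $u,u+1,u+2$. If $F_-$ is nonempty, take $m=\gcd(q,B-1)>2$. The three terms are distinct modulo $m$, while both elements of $F_-$ are congruent to $0$. So at most one term lies in $F_-$. Taking $m=\gcd(q,B+1)$ shows in the same way that at most one lies in $F_+$.

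If all three terms are exceptional, one of them, say $v$, must therefore lie in $F_c$. Then $\gcd(q,2B-1)$ and $\gcd(q,2B+1)$ are coprime, odd, and greater than $1$. Their product $m$ is an odd divisor of $q$ with
\begin{equation}\label{eq:root}
 m>3,\qquad (2B)^2\equiv1,\qquad 2B\not\equiv\pm1\pmod m.
\end{equation}
In particular $m$ is coprime to $B$, so another of the terms, $v'$, satisfies $v'-v\equiv\pm1\pmod m$. The map $y\mapsto2y+1$ sends $F_c$ to $\{0,2B\}$ and $\F(q,B)$ into $\{-1,0,1\}+\{0,2B\}$. Hence
\[
 \pm2\equiv2(v'-v)\in\{-1,0,1\}+\{0,\pm2B\}\pmod m,
\]
and $0$ or $2B$ is congruent to one of $\pm1,\pm2,\pm3$. By~\eqref{eq:root}, the only candidates are $2B\equiv\pm2$ and $2B\equiv\pm3$. Squaring gives $m\mid3$ or $m\mid8$, and both are impossible.
\end{proof}

\subsection{Proofs of the extension and existence theorems}
\begin{proof}[Proof of Theorem~\ref{thm:extension}]
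Propositions~\ref{prop:reduction} and~\ref{prop:exceptional} give the criterion, and the bounds on $|\F(q,B)|$ are clear from its definition. By~\eqref{eq:relations},
\[
 (r-1)B=2(r-1)t+r^g-1=0.
\]
So Lemma~\ref{lem:three} applies with $u=u_{E_0}$, $w=r^i$, and $w'=r^j$, and one of the three sets extends.

To see that one free coset is not enough, take $G=\Z_{12}\times\Z_{17}$ with $a=(0,1)$ and $b=(1,1)$. Then $(q,g,r,t)=(12,17,1,0)$, so $B=5$, $u_E=|E|$, and $\F(12,5)=\{0,4,5,11\}$. If $|E_0|=4$ and $i\notin E_0$, neither $E_0$ nor $E_0\cup\{i\}$ extends.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
For $g\ge3$, use Theorem~\ref{thm:extension} with $E_0=\varnothing$. For $g\le2$, we apply Proposition~\ref{prop:reduction} to $E=\varnothing$, so that $u_E=t$.

If $g=2$, then $t-B+1=-(t+r)=-r(t+1)$ by~\eqref{eq:relations}. As $r$ is a unit, Lemma~\ref{lem:endpoints} shows that $Y(t)$ and $Y(t-B)$ have the same maximum.

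If $g=1$, then $t-B=-1-t$. Since $a=\eta^t$ and $b=\eta^{t+1}$ are not the identity, neither $t$ nor $-1-t$ is $0$ or $-1$. If one of them is $c$, so is the other, and the two sets coincide. Otherwise their distance is at most one by Theorem~\ref{thm:spectra}(i).
\end{proof}

\section{Examples and remarks}\label{sec:examples}
\subsection{A spectrum computed from fractions}
Let $q=15$ and $D=3$. The reduced fractions in $I_3=(1/5,4/15)$ with denominator less than $15$ are
\[
 \frac3{14}<\frac29<\frac3{13}<\frac14,
\]
and they give gaps of lengths $2,2,2,6$. Starting from $\gcd(15,3)-1=2$, we obtain $W(3)=\{2,4,6,8,14\}$. The first three fractions are mediants of $1/5$ and $1/4$, as in Lemma~\ref{lem:mediants}.

In general, the map $(m,n)\mapsto((D+1)n-qm,\ qm-Dn)$ takes the nodes with slope in $I_D$ to the positive solutions of $Dx+(D+1)y\equiv0\pmod q$ with $x+y<q$. The Curran--Witte theorem, in the form of~\cite[Proposition~3.2]{ParkB}, then shows that $W(D)=Y(D)$. We did not need this equality.

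\subsection{The role of the boundary estimate}
It is observed in~\cite{ParkB} that the sets $\{0,6,8\}$ and $\{2,4,10\}$ satisfy the sector inequalities of that paper, although they interlace at distance two. This is why a length inequality is introduced there. Lemma~\ref{lem:mediants} excludes the example directly. If $W(D)$ were $\{2,4,10\}$, its left unbounded gap would have denominator $q/3$, and the gap $(4,10)$ would have a denominator $k$ with $3k<q$. The bridge between them would need length at least four, but it has length two.

\end{document}
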